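\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cvd}{cvd}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}
\newcommand{\boxproblem}[3]{%
  \begin{center}\fbox{\parbox{.95\textwidth}{%
  \textsc{#1}\par\smallskip
  \textbf{Input:} #2\par
  \textbf{Question:} #3}}\end{center}}

\title{A short proof that induced subgraph isomorphism and maximum common
induced subgraph are FPT parameterized by cluster vertex deletion number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koana, Kumabe, and Otachi showed that \prob{Induced Subgraph Isomorphism (ISI)}
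and \prob{Maximum Common Induced Subgraph (MCIS)} have randomized algorithms
running in $O^*(k^{O(k)})$ and $O^*(2^{O(k^2)})$ time, respectively, where $k$
is the sum of the cluster vertex deletion numbers of the input graphs. They use
a separate reduction for each problem, based on a classification of the cliques
in a solution. We prove both theorems by one short reduction that needs no such
classification. We replace the at most $k$ matched pairs of vertices that touch
the deletion sets by placeholders. Once the placeholders are guessed, a solution
can be checked one pair of cliques at a time, and a single determinant decides
whether the pieces can be assembled. The two running times come from two ways of
counting the guesses.
\end{abstract}

\section{Introduction}

A natural way to compare two graphs is to match as many of their vertices as
possible while preserving both edges and non-edges. Depending on whether one of
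the graphs has to be matched in full, this gives the following two problems.

\boxproblem{Induced Subgraph Isomorphism (ISI)}
{A host graph $G_1$ and a pattern graph $G_2$.}
{Is $G_2$ isomorphic to an induced subgraph of $G_1$?}

\boxproblem{Maximum Common Induced Subgraph (MCIS)}
{Graphs $G_1,G_2$ and an integer $t\ge 0$.}
{Is some graph with at least $t$ vertices isomorphic to an induced subgraph of
each of $G_1$ and $G_2$?}

Both problems contain \prob{Clique}, so it is customary to restrict the structure
of both input graphs. Our parameter is $k=\cvd(G_1)+\cvd(G_2)$, where the
\emph{cluster vertex deletion number} $\cvd(G)$ is the least number of vertices
whose removal turns $G$ into a disjoint union of cliques.

\paragraph{Prior work on structural parameterization.}
The problems stay NP-hard on path forests and on cographs~\cite{Dam90}. In
contrast, \prob{MCIS} is fixed-parameter tractable (FPT) for vertex cover
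number~\cite{Abu14}, for vertex integrity~\cite{GHKKO22}, and for twin cover
number, neighborhood diversity, and max leaf number~\cite{HOOV26}. For $\cvd$,
Hanaka et al.~\cite{HOOV26} obtained an $n^{O(k)}$-time algorithm: guess the
partners of the deleted vertices, and pair up the remaining cliques by a
maximum-weight matching. They left fixed-parameter tractability open. Koana,
Kumabe, and Otachi~\cite{KKO26} settled the question with randomized algorithms.

\subsection{Our contributions}

We give a simpler proof of the two algorithmic theorems of Koana et al.%
\footnote{The $O^*$ notation hides factors polynomial in the input size. As
in~\cite{KKO26}, the error is one-sided. Our algorithms never accept a
no-instance, and they accept a yes-instance with probability at least $2/3$.}

\begin{theorem}[\cite{KKO26}]\label{thm:isi}
There is a randomized $O^*(k^{O(k)})$-time algorithm for \prob{ISI}, where
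$k=\cvd(G_1)+\cvd(G_2)$.
\end{theorem}

\begin{theorem}[\cite{KKO26}]\label{thm:mcis}
There is a randomized $O^*(2^{O(k^2)})$-time algorithm for \prob{MCIS}, where
$k=\cvd(G_1)+\cvd(G_2)$.
\end{theorem}

The original proofs first determine what a solution looks like and then model
each possibility in a colored matching instance. For \prob{ISI}, this takes a
reduction rule, a classification of the images of the pattern's cliques, and
three kinds of edges. For \prob{MCIS}, a second reduction sorts the cliques of
the common subgraph into ten families, guesses how they attach to one another,
introduces six kinds of edges, and verifies the resulting embeddings in six
cases. The matching instances are solved with Pfaffians, interpolation, and
inclusion--exclusion.

We keep the plan of guessing and then matching, but we never analyze the common
subgraph. One observation (Lemma~\ref{lem:shadow}) replaces both structural
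analyses, and one kind of edge serves both problems. The matching instance is
solved by an ordinary determinant. Apart from linear algebra, we take as given
only the Schwartz--Zippel lemma and a polynomial-time algorithm for maximum
bipartite matching.

\subsection{Further Related Work}

Several of our ingredients are borrowed. Describing a common subgraph by pairwise
compatible pairs of vertices goes back to Levi~\cite{Levi73} and to Barrow and
Burstall~\cite{BB76}. Grouping vertices by their neighbors in a deletion set is
standard, and is used for these problems in~\cite{Abu14,ABS17,HOOV26,KKO26}. The
objects that we guess for \prob{ISI} are those guessed by Koana et
al.~\cite{KKO26}.

We claim no novelty for the matching subroutine in Section~\ref{sec:matching}.
Parallel edges labeled by sets, and the encoding of these sets as weights, come
from work of Lassota, \L{}ukasiewicz, and Polak~\cite{LLP22} on bin packing.
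Marx and Pilipczuk~\cite{MP14} had used a similar encoding for subgraph
isomorphism in forests. Detecting a matching of prescribed weight by a random
determinant is classical~\cite{Lov79,MVV87}. Our contribution is the reduction
in Section~\ref{sec:reduction}.

Under the Exponential Time Hypothesis, the exponents in Theorems~\ref{thm:isi}
and~\ref{thm:mcis} are optimal up to constant factors~\cite{ABS17,KKO26}. We do
not revisit these lower bounds, or the results of~\cite{KKO26} on three or more
input graphs.

\subsection{Preliminaries}

Let $[r]=\{1,\dots,r\}$, $V_i=V(G_i)$, and $n=|V_1|+|V_2|\ge1$. A \emph{pair} is
an element of $V_1\times V_2$. Two pairs $(u_1,u_2)$ and $(v_1,v_2)$ are
\emph{compatible} if
\[
  u_1\ne v_1,\qquad u_2\ne v_2,\qquad\text{and}\qquad
  u_1v_1\in E(G_1)\iff u_2v_2\in E(G_2).
\]
In particular, no pair is compatible with itself. A \emph{partial isomorphism}
is a set of pairs in which any two distinct members are compatible. Thus
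\prob{MCIS} asks for a partial isomorphism of size at least $t$, and \prob{ISI}
is the case $t=|V_2|$.

We call $X\subseteq V(G)$ a \emph{deletion set} of $G$ if all components of $G-X$
are cliques, and we call these components \emph{clusters}. Equivalently, $X$
meets every induced three-vertex path. Branching on the vertices of such a path
to depth $d$ gives the following well-known fact.

\begin{lemma}\label{lem:branch}
Given $G$ and $d$, in $O^*(3^d)$ time one can list at most $3^d$ deletion sets of
$G$ so that every deletion set of size at most $d$ contains a listed set.
\end{lemma}

Trying $d=0,1,\dots$ finds a minimum deletion set in $O^*(3^{\cvd(G)})$ time.

The Schwartz--Zippel lemma~\cite{Sch80,Zip79} states that a nonzero integer
polynomial of total degree at most $d$ vanishes with probability at most $d/m$
when its variables are drawn independently and uniformly from $[m]$.

\subsection{Technical Overview}

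Fix minimum deletion sets of $G_1$ and $G_2$. A partial isomorphism pairs up the
clusters of the two graphs, and so it splits into one piece for each matched pair
of clusters. Different pieces constrain each other only through the at most $k$
pairs that use a deleted vertex. We cannot afford to guess these pairs. However,
from outside its own cluster, a vertex looks exactly like a new vertex with the
same neighbors in the deletion set. We call this new vertex its \emph{shadow},
and we guess only the shadows.

Each piece then takes responsibility for some of the guessed pairs of shadows. It
realizes these by actual pairs, and it must be compatible with all the others.
This condition does not refer to any other piece. It remains to match the
clusters so that each guessed pair is realized exactly once.

\section{FPT algorithms for ISI and MCIS}

Section~\ref{sec:matching} provides the matching subroutine. In
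Section~\ref{sec:trace} we state the main lemma and derive both theorems from it.
The lemma is proved in Section~\ref{sec:reduction}.

\subsection{Set-Labeled Matching}\label{sec:matching}

\boxproblem{Set-Labeled Matching}
{A bipartite multigraph whose sides are two copies of $[n]$, a finite set $A$, a
label $S_e\subseteq A$ and a value $w_e\in\{0,\dots,n\}$ for each edge $e$, and
an integer $t\ge0$.}
{Is there a perfect matching $M$ with $\sum_{e\in M}w_e\ge t$ whose labels
partition $A$, that is, each $a\in A$ lies in $S_e$ for exactly one $e\in M$?}

\begin{proposition}[cf.~\cite{LLP22}]\label{prop:matching}
\prob{Set-Labeled Matching} has a randomized $O^*(2^{O(|A|)})$-time algorithm.
\end{proposition}

\begin{proof}
Identify $A$ with $[r]$ and let $h(S)=\sum_{a\in S}(2^r+2^{a-1})$, so that
$h(A)=(r+1)2^r-1$. We claim that the labels of $M$ partition $A$ if and only if
$\sum_{e\in M}h(S_e)=h(A)$. Necessity is clear. For sufficiency, let
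$c=\sum_{e\in M}|S_e|$. The equation gives $c\le r$. Taken modulo $2^r$, it also
shows that the sum of the $c$ terms $2^{a-1}$ ends in $r$ ones in binary. A sum
of $c$ powers of two has at most $c$ ones, and fewer if two summands are equal.
Hence $c=r$ and no element is repeated, as claimed.

Let $L=n^2+1$ and give each edge the weight $\omega(e)=L\,h(S_e)+w_e$. The values
of a perfect matching sum to less than $L$, so it is a solution if and only if
its weight lies in the interval $I=[L\,h(A)+t,\;L\,h(A)+L)$. Consider the
$n\times n$ matrix
\[
  D[j,\ell]=x_{j,\ell}\sum_{e\text{ from }j\text{ to }\ell}z^{\omega(e)} .
\]
In $\det D$, the coefficients of $z^s$ for $s\in I$ add up to
$f(x)=\sum_{\pi}\sgn(\pi)\,c_\pi\prod_{j}x_{j,\pi(j)}$, where $c_\pi$ counts the
solutions that match each $j$ to $\pi(j)$. Different permutations give different
monomials, so $f\ne0$ if and only if a solution exists.

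Draw the $x_{j,\ell}$ at random from $[3n]$. Then $\det D$ is an integer
polynomial in $z$ of degree at most $2^{O(r)}n^{O(1)}$, which we compute by
interpolation in $O^*(2^{O(r)})$ time. Accept if $f(x)\ne0$. By the
Schwartz--Zippel lemma, a yes-instance is rejected with probability at most $1/3$.
\end{proof}

\subsection{Guessing the Trace}\label{sec:trace}

Let $X_1$ and $X_2$ be deletion sets of $G_1$ and $G_2$. For every set $T$ of the
form $N_{G_i}(v)\cap X_i$ with $v\in V_i\setminus X_i$, add to $G_i$ one new
vertex whose neighborhood is exactly $T$. Call the resulting graph $G_i^+$. The
\emph{shadow} $\bar v$ of $v\in V_i\setminus X_i$ is the new vertex with
neighborhood $N_{G_i}(v)\cap X_i$. For $v\in X_i$ we set $\bar v=v$. The shadow
of a pair $p=(v_1,v_2)$ is $\bar p=(\bar v_1,\bar v_2)$. Compatibility with
$\bar p$ is defined as before, using the edges of $G_1^+$ and $G_2^+$. Partial
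isomorphisms still use original vertices only.

A pair $(v_1,v_2)$ is \emph{special} if $v_1\in X_1$ or $v_2\in X_2$, and
\emph{ordinary} otherwise. The \emph{trace} of a partial isomorphism $P$ is the
set $\{\bar p: p\in P\text{ is special}\}$. Each special pair of $P$ contains a
deleted vertex that no other pair of $P$ uses, and its shadow retains this
vertex. Hence the special pairs of $P$ have distinct shadows, and there are at
most $|X_1|+|X_2|$ of them.

\begin{lemma}\label{lem:main}
Given deletion sets $X_1,X_2$, a set $A$ of shadows of special pairs, and an
integer $t\ge0$, one can decide in randomized $O^*(2^{O(|A|)})$ time whether some
partial isomorphism has trace $A$ and size at least $t$.
\end{lemma}

To solve either problem, it therefore suffices to list candidates for
$(X_1,X_2,A)$ such that, on a yes-instance, one of them describes the trace of a
solution. We run Lemma~\ref{lem:main} on every candidate and accept if some run
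accepts. A wrong candidate cannot cause a no-instance to be accepted.

\begin{proof}[Proof of Theorem~\ref{thm:isi} assuming Lemma~\ref{lem:main}]
Compute a minimum deletion set $X_1$ of $G_1$. Suppose that
$P=\{(\phi(v),v):v\in V_2\}$ is a solution. Then $\phi^{-1}(X_1)$ is a deletion
set of $G_2$ of size at most $k$, so it contains one of the at most $3^k$ sets
listed by Lemma~\ref{lem:branch}. Guess this set $X_2$, the injection
$\phi|_{X_2}\colon X_2\to X_1$, and the set $Y=X_1\cap\phi(V_2\setminus X_2)$.

These guesses determine the trace of $P$. Indeed, the special pairs of $P$ are
$(\phi(v),v)$ for $v\in X_2$ and $(y,\phi^{-1}(y))$ for $y\in Y$, and the shadow
of $\phi^{-1}(y)$ is the new vertex with neighborhood
$\{v\in X_2:\phi(v)\in N_{G_1}(y)\}$. (We discard a guess for which there is no
such vertex.) This gives at most $3^k\cdot k!\cdot2^k=k^{O(k)}$ candidates, each
with $|A|\le|X_1|\le k$.
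\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mcis} assuming Lemma~\ref{lem:main}]
Compute minimum deletion sets $X_1$ and $X_2$. The vertices of $G_i$ have at most
$|X_i|+2^{|X_i|}\le2^{|X_i|+1}$ different shadows, so the special pairs have at
most $2^{k+2}$. Try all $2^{O(k^2)}$ sets $A$ consisting of at most $k$ of them.
\end{proof}

\subsection{Main Reduction}\label{sec:reduction}

Fix $X_1$, $X_2$, and $A$. List the clusters of $G_i-X_i$ as $C_i^1,\dots,C_i^n$,
padding the list with empty sets, and let
\[
  R_{j,\ell}=(X_1\cup C_1^j)\times(X_2\cup C_2^\ell)\qquad(j,\ell\in[n]).
\]

\begin{lemma}\label{lem:shadow}
Let $p\in R_{j,\ell}$ and $q\in R_{j',\ell'}$, where $j\ne j'$ and $\ell\ne\ell'$.
Then $p$ is compatible with $q$ if and only if $p$ is compatible with $\bar q$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the $i$-th coordinates of $p$ and $q$. If $v\in X_i$, then
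$\bar v=v$. Otherwise $u$ lies outside the cluster of $v$. So $u$ differs from
both $v$ and $\bar v$, and it is adjacent to each of them exactly when
$u\in N_{G_i}(v)\cap X_i$.
\end{proof}

\begin{definition}
For $S\subseteq A$, a \emph{$(j,\ell,S)$-block} is a partial isomorphism
$B\subseteq R_{j,\ell}$ with trace $S$ such that every pair of $B$ is compatible
with every member of $A\setminus S$.
\end{definition}

\begin{lemma}\label{lem:block}
Given $j$, $\ell$, and $S$, in polynomial time one can find a largest
$(j,\ell,S)$-block or determine that there is none.
\end{lemma}

\begin{proof}
The special pairs of a block form a block themselves. They arise from $S$ by
replacing each occurrence of a new vertex with a vertex of $C_1^j$ or $C_2^\ell$
that has this shadow, using no vertex twice. Any two such replacements differ by
shadow-preserving permutations of $C_1^j$ and $C_2^\ell$. These permutations are
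automorphisms of $G_1^+$ and $G_2^+$ that fix all shadows, so they map blocks to
blocks. We may therefore choose the replacement arbitrarily, obtaining a set $Q$.
If no replacement is possible, or if $Q$ is not a block, then there is no block.

Otherwise, it remains to add as many ordinary pairs to $Q$ as possible. The
eligible pairs are those in $C_1^j\times C_2^\ell$ that are compatible with all
of $Q\cup(A\setminus S)$. Since $C_1^j$ and $C_2^\ell$ are cliques, two eligible
pairs are compatible exactly when they share no vertex. So we add a maximum
matching of the bipartite graph formed by the eligible pairs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Construct an instance of \prob{Set-Labeled Matching} with the given $A$ and $t$
as follows. Whenever a $(j,\ell,S)$-block exists, add an edge from $j$ to $\ell$
whose label is $S$ and whose value is the largest size of such a block. By
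Lemma~\ref{lem:block} and Proposition~\ref{prop:matching}, we can build and solve
this instance in $O^*(2^{O(|A|)})$ time. We show that a partial isomorphism with
trace $A$ and size at least $t$ exists if and only if the instance has a solution.

\smallskip
($\Rightarrow$) Let $P$ be such a partial isomorphism. By compatibility, two
ordinary pairs of $P$ use the same cluster in $G_1$ if and only if they use the
same cluster in $G_2$. So there is a permutation $\pi$ of $[n]$ such that the
sets $R_{j,\pi(j)}$ cover the ordinary pairs of $P$. They also cover all special
pairs, whatever $\pi$ is. Split $P$ into disjoint sets
$B_j\subseteq R_{j,\pi(j)}$, and let $S_j$ be the trace of $B_j$. The sets $S_j$
partition $A$, because the special pairs of $P$ have distinct shadows.

Each member of $A\setminus S_j$ equals $\bar q$ for some $q\in B_{j'}$ with
$j'\ne j$. Every $p\in B_j$ is compatible with $q$, and hence with $\bar q$ by
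Lemma~\ref{lem:shadow}. Thus $B_j$ is a $(j,\pi(j),S_j)$-block. The corresponding
edges form a solution, as their total value is at least $\sum_j|B_j|=|P|\ge t$.

\smallskip
($\Leftarrow$) A solution gives a permutation $\pi$, a partition $S_1,\dots,S_n$
of $A$, and $(j,\pi(j),S_j)$-blocks $B_j$ with $\sum_j|B_j|\ge t$. Let $p\in B_j$
and $q\in B_{j'}$ with $j\ne j'$. If both are ordinary, then they use different
clusters in both graphs, so they are compatible. Otherwise we may assume that $q$
is special. Then $\bar q\in S_{j'}\subseteq A\setminus S_j$, so $p$ is compatible
with $\bar q$, and hence with $q$ by Lemma~\ref{lem:shadow}. Therefore the blocks
are disjoint, and their union is a partial isomorphism with trace $A$ and size at
least $t$.
\end{proof}

\section{Conclusions}

Both algorithms of~\cite{KKO26} follow from one subroutine, which finds out in
single-exponential time whether a solution with a given trace exists. The problems
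differ only in the number of traces to be tried. For \prob{ISI}, the deletion set
of the pattern can be mapped into that of the host, and this map determines the
shadows. For \prob{MCIS}, the shadows have to be guessed.

Randomness is used only to test for a perfect matching of prescribed weight in a
bipartite multigraph with weights at most $2^{O(k)}n^{O(1)}$. By subdividing
edges~\cite{PY82}, this test reduces to bipartite \prob{Exact Matching} on graphs
of size $2^{O(k)}n^{O(1)}$. A deterministic polynomial-time algorithm for that
problem would thus derandomize Theorems~\ref{thm:isi} and~\ref{thm:mcis} with the
same time bounds. Such an algorithm is claimed in a recent preprint of
Du~\cite{Du26}. We have not verified that claim, and our proofs do not depend on it.

\end{document}
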